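\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\def\Remarks{\medskip\noindent{\bf Remarks: }}

\begin{document}

\title[Sharp relaxation rate for the Boltzmann equation]
{A short proof of the sharp rate of relaxation for the spatially
homogeneous Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Mouhot's theorem: for hard potentials with
cutoff, solutions of the spatially homogeneous Boltzmann equation converge
to equilibrium in $L^1$ at the exponential rate given by the linearized
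spectral gap, with a computable constant. The initial datum only needs
finite mass and energy. Far from equilibrium we combine a truncated $H$
theorem with an inequality obtained by Stein's method. Near equilibrium we
use a pointwise estimate on the dual linearized equation. The only
\emph{a priori} bounds taken from the literature are polynomial moments.
\end{abstract}

\maketitle

\textbf{Mathematics Subject Classification}: 76P05, 35Q20, 35B40.

\textbf{Keywords}: Boltzmann equation; spatially homogeneous; hard
potentials; spectral gap; entropy production; Stein's method.

\tableofcontents

\section{Introduction}

Mouhot proved in~\cite{Mo} that solutions of the spatially homogeneous
Boltzmann equation with cutoff hard potentials approach their Maxwellian
like $e^{-\lambda t}$, where $\lambda$ is the spectral gap of the
linearized operator. His proof and its later variants draw on two
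substantial theories: spectral analysis in non-Hilbertian spaces, and
inequalities between entropy and entropy production. We give a proof which
\begin{itemize}
\item uses neither theory, and quotes only the classical Cauchy theory
with its polynomial moment bounds, besides the spectral gap that appears
in the statement;
\item treats all initial data of finite mass and energy by one argument.
\end{itemize}

\subsection{The problem}

In dimension $N\ge2$ we consider
\begin{equation}\label{eq:B}
\partial_t f=Q(f,f),\qquad
Q(g,h)=\int_{\R^N\times\Sph}B\,(g'_*h'-g_*h)\,dv_*\,d\sigma .
\end{equation}
Here $d\sigma$ is the uniform \emph{probability} measure on the sphere,
and $g_*$, $h'$, $g'_*$ denote values at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
We write $\jap v=(1+|v|^2)^{1/2}$ and
$\|h\|_{L^1_k}=\int|h|\jap v^k\,dv$. The initial datum is a nonzero
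function $f_0\ge0$ in $L^1_2$. The question is how fast $f_t=f(t,\cdot)$
approaches the Maxwellian $M$ with the same mass, momentum and energy.

\subsection{Assumptions on the collision kernel}

With $\cos\theta=\sigma\cdot(v-v_*)/|v-v_*|$, we assume
\begin{equation}\label{eq:hyp}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad 0<\gamma\le1,\qquad
0<c_b\le b\le C_b,
\end{equation}
where $b$ is a Borel function. Hard spheres correspond to $\gamma=1$ and
$b$ constant.

Let $\rho$, $\bar v$, $T$ be the mass, mean velocity and temperature of
$f_0$, and let $\tau=\rho\,T^{\gamma/2}\int b\,d\sigma$. Replacing $f$ by
$\rho^{-1}T^{N/2}f(t/\tau,\bar v+\sqrt T\,v)$ divides all rates by $\tau$
and reduces us to the case where $\int b\,d\sigma=1$ and
\begin{equation}\label{eq:norm}
f\ge0,\qquad\int f\,dv=1,\qquad\int f\,v\,dv=0,\qquad\int f\,|v|^2\,dv=N .
\end{equation}
We keep this normalization throughout, so that
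$M=(2\pi)^{-N/2}e^{-|v|^2/2}$.

The following result is classical~\cite{MW}; for this form, with explicit
constants, see~\cite[Theorems~1.3 and~1.5]{LM1}.

\begin{proposition}\label{prop:cauchy}
Assume~\eqref{eq:hyp} and let $f_0$ satisfy~\eqref{eq:norm}. Then
\eqref{eq:B} has a unique nonnegative solution
$f\in C([0,\infty);L^1_2)\cap C^1([0,\infty);L^1)$ with non-increasing
energy. It satisfies~\eqref{eq:norm} at all times, and for each $k\ge0$
the quantity $\sup_{t\ge1}\|f_t\|_{L^1_k}$ is bounded explicitly in terms
of $k$, $N$, $\gamma$, $c_b$.
\end{proposition}

\subsection{Linearization and spectral gap}

The linearized operator is $L=K-\nu$, where
\[
K\phi=\int B\,M_*\,(\phi'+\phi'_*-\phi_*)\,dv_*\,d\sigma,\qquad
\nu(v)=\int|v-v_*|^\gamma M_*\,dv_* .
\]
We set $\nu_0=\min\nu>0$. On $L^2(M)$, with domain
$L^2(\jap v^{2\gamma}M)$, the operator $L$ is self-adjoint and
nonpositive, and its null space is
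$\mathcal N=\mathrm{Span}\{1,v_1,\dots,v_N,|v|^2\}$. Its spectral gap
$\lambda$ is the best constant in
\begin{equation}\label{eq:gap}
\langle L\phi,\phi\rangle_{L^2(M)}\le-\lambda\,\|\phi\|_{L^2(M)}^2,
\qquad\phi\perp\mathcal N .
\end{equation}
It is known that $0<\lambda<\nu_0$; see~\cite{Gr}, \cite{KW} and the
discussion in~\cite[Section~1.4]{Mo}, and~\cite{BM} for an explicit lower
bound.

\subsection{Existing results and difficulties}

Exponential convergence was first obtained, without computable constants,
by Arkeryd~\cite{Ar}. A quantitative proof has to solve two problems.
\begin{itemize}
\item[(i)] Inequality~\eqref{eq:gap} must be turned into decay in a norm
which is finite for general solutions.
\item[(ii)] The time needed to reach a neighborhood of $M$ must be
bounded.
\end{itemize}

In~\cite{Mo}, point~(i) is solved by determining the spectrum and
estimating the resolvent in an exponentially weighted $L^1$ space, and by
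proving that exponential moments appear. Gualdani, Mischler and
Mouhot~\cite{GMM} later developed an abstract factorization theory which
allows polynomial weights.

Quantitative work on point~(ii) goes back to Carlen and
Carvalho~\cite{CC} and Toscani and Villani~\cite{TV}. The paper~\cite{Mo}
relies here on Mouhot and Villani~\cite{MV}, who split the solution into a
smooth part and a decaying remainder and use Maxwellian lower bounds in
order to apply Villani's entropy production inequality~\cite{Vi}.
Alonso, Gamba and Taskovi\'c~\cite{AGT} avoid the splitting, for data of
finite entropy, by extending that inequality and then applying~\cite{GMM}.
Lu and Mouhot~\cite{LM2} treat measure data for $N\ge3$ by a reduction
to~\cite{Mo}. These two papers also cover cases that we do not consider:
unbounded $b$ in~\cite{AGT}, singular measures and some $\gamma>1$
in~\cite{LM2}.

\subsection{Notation}

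For an everywhere defined Borel function $\phi$ we set
$[\phi]_k=\sup_v|\phi(v)|\,\jap v^{-k}$. Lebesgue measure is denoted by
$|\cdot|$, and $m$ is the standard Gaussian density on $\R$. For
$\alpha\in\{0,\gamma\}$ and $f\ge0$ we define
\[
\D_\alpha(f)=\int|v-v_*|^\alpha\Big(\sqrt{f'f'_*}-\sqrt{ff_*}\Big)^2
\,dv\,dv_*\,d\sigma .
\]
An integral without differentials is taken over all the variables that
occur in it. The letters $C$, $c$ denote positive constants that can be
computed from $N$, $\gamma$, $c_b$, $C_b$ and the parameters named in the
statement being proved. They never depend on $f_0$ or on time.

\subsection{Statement of the results}

\begin{theorem}\label{theo:main}
Assume~\eqref{eq:hyp}, and let $0<\mu\le\lambda$ and
$0<\kappa\le\nu_0-\mu$. There is an explicit constant $C$, depending only
on $N$, $\gamma$, $c_b$, $C_b$, $\mu$, $\kappa$, such that for every $f_0$
satisfying~\eqref{eq:norm} the solution of~\eqref{eq:B} satisfies
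\[
\forall\,t\ge0,\qquad\|f_t-M\|_{L^1}\le C\,e^{-\mu t}.
\]
\end{theorem}

Point~(ii) will be handled with the following inequality.

\begin{theorem}\label{theo:stein}
Every $f\in L^1_4$ satisfying~\eqref{eq:norm} obeys
\[
\|f-M\|_{L^1}\le60\,N\,\Big(\|f\|_{L^1_4}\,\D_0(f)\Big)^{1/2}.
\]
\end{theorem}

\Remarks

1. Theorem~\ref{theo:main} contains the main theorem
of~\cite{Mo}, including the endpoint $\mu=\lambda$ and the case of hard
spheres. Undoing the normalization only adds an explicit dependence on the
mass and temperature. Two hypotheses of~\cite{Mo} are not needed: that $b$
be nondecreasing and convex, and that $f_0\in L^2$ for kernels other than
hard spheres.
\smallskip

2. The functional $\D_0$ is bounded by the entropy production for the
constant kernel. Theorem~\ref{theo:stein} controls only the $L^1$
distance, and not the relative entropy as in~\cite{TV,Vi}. This is enough
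for our purpose, and it requires neither smoothness nor positivity.

\subsection{Method of proof}

The division into a linear and a nonlinear regime, and the treatment of
the quadratic term by interpolation, follow~\cite{Ar,Mo}. The two regimes
are handled as follows.
\smallskip

\noindent I. For point~(i) we let the linearized flow act on test
functions. The operator $K$ is bounded pointwise by a small multiple of a
weighted supremum norm, plus the $L^2(M)$ norm
(Proposition~\ref{prop:K}). Duhamel's formula then transfers the decay
from the second norm to the first, with no loss in the rate
(Proposition~\ref{prop:lin}). This is an $L^2$--$L^\infty$ argument in the
spirit of Guo~\cite{Gu}, and a dual counterpart of the splitting
in~\cite{GMM}. As in~\cite{GMM}, the smallness at large velocities comes
from a Povzner inequality of the kind used by Bobylev~\cite{Bo}.
\smallskip

\noindent II. If $\D_0(f)$ is small, then $ff_*$ is almost invariant under
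orthogonal transformations of $v-v_*$. Rotations give Stein's
characterization of the Gaussian~\cite{St} for each coordinate.
Reflections show that the coordinates are almost independent, which was
Maxwell's original postulate. This proves Theorem~\ref{theo:stein}.
Differentiating along these rotations and testing against $v_*$ is an old
idea, going back to Boltzmann and used quantitatively in~\cite{De,DV,TV}.
We are not aware of an earlier combination of it with Stein's equation.
\smallskip

\noindent III. To find a time at which $\D_0(f_t)$ is small, we use the
$H$ theorem with $\log(f/M)$ truncated at $\pm\ell$
(Lemma~\ref{lem:entry}). The truncated entropy is at most $2\ell$ for any
solution. The error caused by the truncation is small because the solution
gives little mass to small sets (Lemma~\ref{lem:small}). That lemma is a
weak form of the smoothing effect of the iterated gain term
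\cite{MW,Ab,LM2}. A related device for avoiding pointwise lower bounds,
mixing $f$ with a small multiple of $M$, appears in~\cite{CCL}.

\subsection{Plan of the paper}

Sections~\ref{sec:coll} and~\ref{sec:stein} contain functional
inequalities only. The first gathers the estimates on $Q$ and $K$, and the
second proves Theorem~\ref{theo:stein}. Time enters in
Section~\ref{sec:trend}, where we prove Theorem~\ref{theo:main}.

\section{Properties of the collision operator}\label{sec:coll}

\subsection{Basic estimates}

The maps
\[
(v,v_*,\sigma)\mapsto\Big(v',v'_*,\frac{v-v_*}{|v-v_*|}\Big),\qquad
(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)
\]
preserve $dv\,dv_*\,d\sigma$, as well as $B$, $|v-v_*|$ and
$|v|^2+|v_*|^2$. They give the usual weak formulations
\begin{gather}
\int Q(g,h)\,\phi=\int B\,g_*h\,(\phi'-\phi),\label{eq:weak}\\
\int\big[Q(M,h)+Q(h,M)\big]\,\phi=\int h\,L\phi .\label{eq:dual}
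\end{gather}
Both $|v-v_*|$ and $\jap{v'}$ are at most $\jap v\jap{v_*}$,
so~\eqref{eq:weak} implies
\begin{equation}\label{eq:bil}
\|Q(g,h)\|_{L^1_k}\le2\,\|g\|_{L^1_{k+1}}\|h\|_{L^1_{k+1}},\qquad k\ge0 .
\end{equation}
If $\log(g/M)$ is bounded, Boltzmann's symmetrization and the inequality
$(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ give
\begin{equation}\label{eq:H}
\int Q(g,g)\log\frac gM
=-\frac14\int B\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}
\le-c_b\,\D_\gamma(g).
\end{equation}

Finally, let $f\in L^1_4$ satisfy~\eqref{eq:norm} and put
$\nu_f(v)=\int|v-v_*|^\gamma f_*\,dv_*$. H\"older's inequality with
$a=2/(4-\gamma)$ yields
\[
\jap v^2\le\int|v-v_*|^2f_*\,dv_*
\le\nu_f(v)^a\,\big(\jap v^4\|f\|_{L^1_4}\big)^{1-a}.
\]
This is the known lower bound (compare~\cite[Lemma~2.1]{AGT})
\begin{equation}\label{eq:nu}
\nu_f(v)\ge\|f\|_{L^1_4}^{\gamma/2-1}\,\jap v^\gamma .
\end{equation}
It applies in particular to $\nu=\nu_M$.

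\subsection{Geometry of a collision}

Like $d\sigma$, the measure $d\omega$ is the uniform probability on
$\Sph$.

\begin{lemma}\label{lem:geo}
Let $\psi\ge0$ be a Borel function on $\R^N$, let $I\subset\R$ be a Borel
set, and let $v\ne v_*$. Then
\begin{gather}
\int\one_I(\sigma\cdot\omega)\,d\sigma\le C\,|I|^{1/2}
\qquad\text{for every }\omega\in\Sph,\label{eq:geo1}\\
\int\psi(v')\,d\sigma\le2^{N-2}\int
\psi\big(v+((v_*-v)\cdot\omega)\,\omega\big)\,d\omega,\label{eq:geo2}\\
\int_{\Sph}\int_\R\psi(v+s\omega)\,ds\,d\omega
\le C\,\|\psi\|_{L^\infty}^{1-1/N}\,\|\psi\|_{L^1}^{1/N}.\label{eq:geo3}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
The variable $s=\sigma\cdot\omega$ has density
\begin{equation}\label{eq:dens}
C\,(1-s^2)^{(N-3)/2}\le C\,(1-|s|)^{-1/2}\quad\text{on }(-1,1).
\end{equation}
Splitting according to whether $1-|s|\le|I|$ gives~\eqref{eq:geo1}.

Let $n=(v-v_*)/|v-v_*|$. The map
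$\omega\mapsto\sigma=n-2(n\cdot\omega)\omega$ covers the sphere twice, has
Jacobian $2^{N-1}|n\cdot\omega|^{N-2}$, and turns $v'$ into
$v+((v_*-v)\cdot\omega)\omega$. This gives~\eqref{eq:geo2}.

In polar coordinates, the left side of~\eqref{eq:geo3} equals
$C\int\psi(x)|x-v|^{1-N}dx$. For every $r>0$ this is at most
$C\,r\|\psi\|_{L^\infty}+C\,r^{1-N}\|\psi\|_{L^1}$, and we optimize
in~$r$.
\end{proof}

\subsection{Estimate on $K$}

\begin{proposition}\label{prop:K}
For every $\eps\in(0,1)$ there are explicit $k\ge2$ and $C$ such that,
whenever $[\phi]_k<\infty$,
\[
\forall\,v\in\R^N,\qquad
|K\phi(v)|\le\eps\,\nu(v)\jap v^k\,[\phi]_k+C\,\|\phi\|_{L^2(M)} .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Write $w=\jap v^k$. By homogeneity we may assume $[\phi]_k=1$.

\emph{Large velocities.} Let $\omega$ be the direction of $v+v_*$. Since
$|v+v_*|\,|v-v_*|\le|v|^2+|v_*|^2$, expanding the squares gives
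\[
\jap{v'}^2,\ \jap{v'_*}^2\le\frac{1+|\sigma\cdot\omega|}2\,
\big(\jap v^2+\jap{v_*}^2\big).
\]
By~\eqref{eq:dens},
\[
\alpha_k:=2\,C_b\int\Big(\frac{1+|\sigma\cdot\omega|}2\Big)^{k/2}d\sigma
\le C\int_0^1e^{-ks/4}s^{-1/2}\,ds\le C\,k^{-1/2},
\]
with $C$ independent of $k$. Fix $k\ge2$ such that $3\alpha_k\le\eps/2$.
For $x,y\ge0$ and $p\ge1$ we have $(x+y)^p\le3x^p+(1+p)^py^p$, as one sees
by distinguishing whether $y\le x/p$. Taking $p=k/2$, we get
\[
\int b\,(w'+w'_*)\,d\sigma\le\frac\eps2\,w+C\,w_* .
\]
Together with~\eqref{eq:nu} this gives
$|K\phi|\le\frac\eps2\nu w+C\jap v^\gamma\le(\frac\eps2w+C)\,\nu$. Hence
$|K\phi|\le\eps\nu w$ for $|v|\ge R$, with $R$ explicit.

\emph{Bounded velocities.} Let $|v|\le R$. Under $M_*\,dv_*$ the variable
$s=(v_*-v)\cdot\omega$ has density $m(s+v\cdot\omega)$. This is at most
$C\,M(v+s\omega)$, because $|v+s\omega|^2\le(s+v\cdot\omega)^2+R^2$. Since
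$M|\phi|\le C$, the estimates~\eqref{eq:geo2} and~\eqref{eq:geo3} give
\[
\int M_*|\phi'|\,dv_*\,d\sigma
\le C\iint(M|\phi|)(v+s\omega)\,ds\,d\omega
\le C\,\|\phi\|_{L^2(M)}^{1/N}.
\]
By the Cauchy--Schwarz inequality and $|\phi'|\le w'\le ww_*$,
\[
\int|v-v_*|^\gamma M_*|\phi'|\,dv_*\,d\sigma
\le C\,\|\phi\|_{L^2(M)}^{1/(2N)} .
\]
The same bound holds for $\phi'_*$, by $\sigma\mapsto-\sigma$. The term of
$K\phi$ containing $\phi_*$ is at most $C\|\phi\|_{L^2(M)}$. As
$b\le C_b$, Young's inequality gives
$|K\phi(v)|\le\eps\nu_0+C\|\phi\|_{L^2(M)}$.
\end{proof}

\section{Stability of the Maxwellian}\label{sec:stein}

\begin{proof}[Proof of Theorem~\ref{theo:stein}]
Set
\[
F=ff_*,\qquad\bar F=\int f'f'_*\,d\sigma,\qquad E=1+|v|^2+|v_*|^2,\qquad
\eta=\int E\,|F-\bar F| .
\]
The Cauchy--Schwarz inequality gives
\[
\eta^2\le\D_0(f)\int E^2\big(\sqrt{F'}+\sqrt F\big)^2
\le4\,\D_0(f)\int E^2F\le16\,\|f\|_{L^1_4}\D_0(f).
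\]
It therefore suffices to prove that $\|f-M\|_{L^1}\le15N\eta$. We use the
variables $z=v+v_*$ and $u=v-v_*$. The function $\bar F$ is the average of
$F$ over the spheres on which $z$ and $|u|$ are fixed, so it is invariant
under all orthogonal transformations of $u$.

\smallskip
\emph{Step 1: each coordinate is almost Gaussian.} Fix $i$, let $p_i$ be
the density of $v_i$ under $f$, and choose $j\ne i$. Put
$T_j=\int v_j^2f$. We have $\int u_j^2F=2T_j$ and
$\int u_j^2\bar F=N^{-1}\int|u|^2F=2$. Since $u_j^2\le2E$, it follows that
$|T_j-1|\le\eta$.

Let $\phi$ be continuous on $\R$ with $|\phi|\le1$, and let
$\tilde\phi=\phi-\int\phi\,m$. Stein's equation $\chi'-x\chi=\tilde\phi$
has the $C^1$ solution
\[
\chi(x)=e^{x^2/2}\int_{-\infty}^x\tilde\phi(y)\,e^{-y^2/2}\,dy
=-e^{x^2/2}\int_x^\infty\tilde\phi(y)\,e^{-y^2/2}\,dy .
\]
These formulas show that $|\chi(x)|\le2\min\{\sqrt{\pi/2},1/|x|\}$. Thus
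$|\chi|\le3$, and $|\chi'|\le4$ by the equation.

Now differentiate $\chi(v_i)\,v_{*j}$ along the rotations of the
$(u_i,u_j)$ plane, with $z$ fixed:
\[
\Psi:=2\big(u_j\partial_{u_i}-u_i\partial_{u_j}\big)
\big[\chi(v_i)\,v_{*j}\big]
=u_j\,v_{*j}\,\chi'(v_i)+u_i\,\chi(v_i).
\]
We have $|\Psi|\le4|u||v_*|+3|u|\le9E$. Being a derivative along
rotations, $\Psi$ has mean zero on each of the spheres above, so
$\int\Psi\bar F=0$. Therefore $|\int\Psi F|\le9\eta$. On the other hand,
under $F$ the vector $v_*$ is centered and independent of $v$, whence
\[
\int\Psi F=\int\big(x\chi-T_j\chi'\big)\,p_i\,dx .
\]
Combining these facts,
\[
\int\phi\,(p_i-m)=\int(\chi'-x\chi)\,p_i
=(1-T_j)\int\chi'p_i-\int\Psi F\le13\,\eta .
\]
Taking the supremum over $\phi$ gives $\|p_i-m\|_{L^1}\le13\eta$.

\smallskip
\emph{Step 2: the coordinates are almost independent.} Let $S_i$ be the
map which exchanges $v_i$ and $v_{*i}$. It is the reflection
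$u_i\mapsto-u_i$, so $\bar F\circ S_i=\bar F$ and
$\|F-F\circ S_i\|_{L^1}\le2\eta$. Let $P_i$ be the density of
$(v_1,\dots,v_i)$ under $F$. Under $F\circ S_i$ the same vector has
density $P_{i-1}\otimes p_i$. Thus
$\|P_i-P_{i-1}\otimes p_i\|_{L^1}\le2\eta$ for $i\ge2$, and by Step~1
\[
\|P_i-m^{\otimes i}\|_{L^1}
\le\|P_{i-1}-m^{\otimes(i-1)}\|_{L^1}+15\,\eta .
\]
Since $P_1=p_1$, $P_N=f$ and $m^{\otimes N}=M$, the result follows.
\end{proof}

\section{Trend to equilibrium}\label{sec:trend}

We always have $\|f_t-M\|_{L^1}\le2$, so we may replace $f_t$ by $f_{t+1}$
in Theorem~\ref{theo:main}. By Proposition~\ref{prop:cauchy}, every
polynomial moment of $f_t$ is then explicitly bounded for all $t\ge0$.
By~\eqref{eq:bil}, the map $t\mapsto f_t$ is Lipschitz, and hence $C^1$,
with values in every polynomially weighted $L^1$ space.

We fix $\mu$ and $\kappa$ as in Theorem~\ref{theo:main}. We put
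$\eps=\kappa/(2\nu_0)$, take $k$ from Proposition~\ref{prop:K}, and write
$w=\jap v^k$. Constants may now depend on $\mu$ and $\kappa$.

\subsection{Decay of the linearized flow}

\begin{proposition}\label{prop:lin}
Let $[\phi]_k<\infty$ and $\phi\perp\mathcal N$ in $L^2(M)$. Then the
problem $\partial_t\phi_t=L\phi_t$, $\phi_0=\phi$, has a solution which is
$C^1$ in $t$ for every $v$ and satisfies
\[
\forall\,t\ge0,\qquad[\phi_t]_k\le C\,e^{-\mu t}\,[\phi]_k .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
We solve
\begin{equation}\label{eq:duh}
\phi_t=e^{-\nu t}\phi+\int_0^te^{-\nu(t-s)}K\phi_s\,ds .
\end{equation}
Since $\|\psi\|_{L^2(M)}\le C[\psi]_k$, Proposition~\ref{prop:K} gives
$|K\psi|\le\eps(\nu+\Lambda)\,w\,[\psi]_k$ for some constant $\Lambda>0$.
The right side of~\eqref{eq:duh} is therefore a contraction, of ratio
$\eps$, on Borel functions with the norm
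$\sup_te^{-\Lambda t}[\phi_t]_k$. Its fixed point is continuous in $t$ for
each $v$, and so is $K\phi_t$ by dominated convergence. Hence
$\partial_t\phi_t=L\phi_t$ pointwise, and this derivative is
$O(\jap v^{k+1})$ on bounded time intervals.

We may thus differentiate under the integral sign. We find that $\phi_t$
remains orthogonal to $\mathcal N$, and then, by~\eqref{eq:gap}, that
\[
\|\phi_t\|_{L^2(M)}\le e^{-\lambda t}\|\phi\|_{L^2(M)}
\le C\,e^{-\mu t}[\phi]_k .
\]
Fix $t_1>0$ and let $Y=\sup_{t\le t_1}e^{\mu t}[\phi_t]_k$, which is
finite. For $t\le t_1$, formula~\eqref{eq:duh} and
Proposition~\ref{prop:K} give
\[
e^{\mu t}\,\frac{|\phi_t|}w
\le[\phi]_k+\frac{\eps\,\nu\,Y+C[\phi]_k}{\nu-\mu}
\le\Big(1+\frac C\kappa\Big)[\phi]_k+\frac Y2,
\]
because $\nu-\mu\ge\kappa$ and $\nu/(\nu-\mu)\le\nu_0/\kappa$. So
$Y\le C[\phi]_k$, uniformly in $t_1$.
\end{proof}

\subsection{Convergence near equilibrium}

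\begin{lemma}\label{lem:local}
There are explicit $\delta,C>0$ such that, if
$\|f_{t_0}-M\|_{L^1}\le\delta$ for some $t_0\ge0$, then
\[
\forall\,t\ge t_0,\qquad\|f_t-M\|_{L^1_k}\le C\,e^{-\mu(t-t_0)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may take $t_0=0$. Let $h=f-M$ and $y(t)=\|h_t\|_{L^1_k}$. The moment
bounds, H\"older's inequality and~\eqref{eq:bil} give
$y(0)\le C\delta^{1/2}$ and
\[
\|Q(h,h)\|_{L^1_k}\le2\,\|h\|_{L^1_k}^{3/2}\|h\|_{L^1_{k+4}}^{1/2}
\le C\,y^{3/2}.
\]
Fix $t$, and let $\phi$ be $w\,\mathrm{sign}(h_t)$ minus its orthogonal
projection on $\mathcal N$ in $L^2(M)$. Then $[\phi]_k\le C$ because
$k\ge2$, and $\int h_t\phi=y(t)$ by the conservation laws. Let $\phi_s$ be
given by Proposition~\ref{prop:lin}. In view of~\eqref{eq:dual},
\[
\frac d{ds}\int h_s\,\phi_{t-s}=\int Q(h_s,h_s)\,\phi_{t-s}.
\]
Integrating over $[0,t]$, we obtain
\[
y(t)\le C\,e^{-\mu t}y(0)+C\int_0^te^{-\mu(t-s)}\,y(s)^{3/2}\,ds .
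\]
Since $\int_0^\infty e^{-\mu s/2}ds=2/\mu$, the continuous function
$Z(t)=\sup_{s\le t}e^{\mu s}y(s)$ satisfies
\[
Z(0)\le C_1\delta^{1/2},\qquad Z\le C_1\delta^{1/2}+C_1Z^{3/2},
\]
for a constant $C_1$ independent of $\delta$. Choose $\delta$ so that
$C_1(2C_1\delta^{1/2})^{1/2}<1/2$. Then $Z$ cannot take the value
$2C_1\delta^{1/2}$, so it stays below that value.
\end{proof}

\subsection{Mass of small sets}

\begin{lemma}\label{lem:small}
For every Borel set $A\subset\R^N$ and every $t\ge0$,
\[
\int_Af_t\le C\big(e^{-ct}+|A|^{\gamma/(4N)}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By~\eqref{eq:nu} we have $\nu_{f_t}\ge c_0$ for an explicit $c_0>0$.
So~\eqref{eq:weak} gives
\begin{equation}\label{eq:set}
\frac d{dt}\int_Af+c_0\int_Af\le C_b\int|v-v_*|^\gamma ff_*\,\one_A(v').
\end{equation}
We use this inequality twice.

First let $A=\{x:\ x\cdot\omega\in I\}$, with $\omega\in\Sph$ and
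$I\subset\R$ Borel. The condition $v'\in A$ confines $\sigma\cdot\omega$
to a set of measure $2|I|/|v-v_*|$. By~\eqref{eq:geo1},
\[
\int\one_A(v')\,d\sigma
\le\min\Big\{1,\,C\Big(\frac{|I|}{|v-v_*|}\Big)^{1/2}\Big\}
\le C\Big(\frac{|I|}{|v-v_*|}\Big)^{\gamma/2}.
\]
The right side of~\eqref{eq:set} is then at most $C|I|^{\gamma/2}$, and
therefore
\begin{equation}\label{eq:slab}
\int_{\{x\cdot\omega\in I\}}f_t(x)\,dx\le e^{-c_0t}+C\,|I|^{\gamma/2}.
\end{equation}

Now let $A$ be arbitrary, and put
$I_{v,\omega}=\{s\in\R:\ v+s\omega\in A\}$. By~\eqref{eq:geo3},
$\int|I_{v,\omega}|\,d\omega\le C|A|^{1/N}$. We apply~\eqref{eq:geo2},
then~\eqref{eq:slab} in the variable $v_*$, then Jensen's inequality in
$\omega$. For every $v$ this gives
\begin{align*}
\int f_*\,\one_A(v')\,dv_*\,d\sigma
&\le C\int f_*\,\one_{I_{v,\omega}}\big((v_*-v)\cdot\omega\big)\,
dv_*\,d\omega\\
&\le C\int\big(e^{-c_0t}+|I_{v,\omega}|^{\gamma/2}\big)\,d\omega
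\le C\big(e^{-c_0t}+|A|^{\gamma/(2N)}\big).
\end{align*}
Since $\int|v-v_*|^{2\gamma}ff_*\le C$, the Cauchy--Schwarz inequality
bounds the right side of~\eqref{eq:set} by
$C(e^{-c_0t/2}+|A|^{\gamma/(4N)})$. Integration in time proves the lemma,
with $c=c_0/2$.
\end{proof}

\subsection{Proof of the convergence}

It remains to bound the time $t_0$ of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:entry}
For every $\ell\ge1$ there is $t\in[\ell,\ell+\ell^2]$ such that
\[
\|f_t-M\|_{L^1}\le C\,\ell^{-\gamma/16},
\]
where $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
We consider times $t\ge\ell$ and set
\[
g=\max\big\{e^{-\ell}M,\ \min\{f,\,e^\ell M\}\big\}.
\]
Let $A=\{|v|^2\le\ell,\ f>e^\ell M\}$. On this set $f\ge c\,e^{\ell/2}$,
so $|A|\le Ce^{-\ell/2}$, and Lemma~\ref{lem:small} gives
$\int_Af\le Ce^{-c\ell}$. Since
$|f-g|\le e^{-\ell}M+f\one_A+f\one_{\{|v|^2>\ell\}}$, we get
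\begin{equation}\label{eq:fg}
\|f-g\|_{L^1_1}\le Ce^{-\ell}+C\sqrt\ell\,e^{-c\ell}
+\ell^{-2}\|f\|_{L^1_5}\le C\,\ell^{-2}.
\end{equation}
In particular $\|g\|_{L^1_1}\le C$.

Define the truncated entropy
\[
H(t)=\int\beta\Big(\frac{f_t}M\Big)M\,dv,\qquad
\beta(x)=\int_1^x\max\big\{-\ell,\,\min\{\log y,\,\ell\}\big\}\,dy .
\]
As $0\le\beta(x)\le\ell\,|x-1|$, we have $0\le H\le2\ell$. The function
$\beta$ is $C^1$ with bounded derivative, so the chain rule applies, and
$\beta'(f/M)=\log(g/M)$ takes values in $[-\ell,\ell]$.
Using~\eqref{eq:H}, \eqref{eq:bil} and~\eqref{eq:fg}, we find
\begin{align*}
\frac{dH}{dt}=\int Q(f,f)\log\frac gM
&\le\int Q(g,g)\log\frac gM+\ell\,\|Q(f,f)-Q(g,g)\|_{L^1}\\
&\le-c_b\,\D_\gamma(g)+\frac C\ell .
\end{align*}
Hence $\int_\ell^{\ell+\ell^2}\D_\gamma(g_t)\,dt\le C\ell$, and there is a
time $t$ in this interval at which $\D_\gamma(g_t)\le C/\ell$. We fix this
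time.

From $(\sqrt x-\sqrt y)^2\le|x-y|$ and~\eqref{eq:fg} we deduce
\[
\D_\gamma(f)\le3\,\D_\gamma(g)+6\int|v-v_*|^\gamma\,|ff_*-gg_*|
\le\frac C\ell .
\]
Finally we remove the weight $|v-v_*|^\gamma$. With $r=\ell^{-1/2}$,
Lemma~\ref{lem:small} applied to balls of radius $r$ gives
\[
\D_0(f)\le r^{-\gamma}\,\D_\gamma(f)+2\int_{|v-v_*|\le r}ff_*
\le C\big(\ell^{-1/2}+e^{-c\ell}+r^{\gamma/4}\big)\le C\,\ell^{-\gamma/8}.
\]
Theorem~\ref{theo:stein} now yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $\delta$ from Lemma~\ref{lem:local}, and choose $\ell\ge1$ so that
the bound in Lemma~\ref{lem:entry} is at most $\delta$. Then
$\|f_{t_0}-M\|_{L^1}\le\delta$ for some $t_0\le2\ell^2$. We use
Lemma~\ref{lem:local} for $t\ge t_0$ and the bound
$\|f_t-M\|_{L^1}\le2$ for $t\le t_0$. This gives
\[
\forall\,t\ge0,\qquad\|f_t-M\|_{L^1}\le C\,e^{2\mu\ell^2}\,e^{-\mu t},
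\]
where $C$ and $\ell$ are explicit in terms of $N$, $\gamma$, $c_b$, $C_b$,
$\mu$ and $\kappa$.
\end{proof}

\end{document}
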